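\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\ii}{\mathrm i}
\newcommand{\vac}{\mathbf 1}
\newcommand{\bY}{\bar Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Wreath product twisted modules and conformal blocks]{Twisted modules and conformal blocks for wreath products acting on tensor product vertex superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


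\begin{abstract}
We construct and classify the weak $g$-twisted $V^{\otimes n}$-modules for every vertex operator superalgebra $V$ and every $g\in\Aut(V)\wr S_n$, of finite or infinite order. Their category is isomorphic to a category of twisted $V^{\otimes r}$-modules, where $r$ is the number of cycles of $g$. This isomorphism identifies twisted conformal blocks on a curve of any genus with conformal blocks of $V$ on a branched covering, with no rationality or factorizability assumption. We also classify the $g$-twisted modules when $V$ is an arbitrary vertex superalgebra. There the answer takes a different form, and necessarily so: for each $k\geq2$, the known classification for a $k$-cycle fails for some M\"obius vertex algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vertex operator superalgebra with parity map $\sigma$. The wreath product $\Aut(V)\wr S_n$ acts on $V^{\otimes n}$, and permutation orbifolds are assembled from the twisted modules for its elements. For a vertex operator algebra, Barron, Dong and Mason \cite{BDM} proved that the category of weak $(1\;2\;\cdots\;k)$-twisted $V^{\otimes k}$-modules is isomorphic to that of weak $V$-modules. They also treated permutations composed with a diagonal automorphism of finite order, and found the irreducible twisted modules for any permutation when $V$ is rational. In the super case, Barron \cite{Bar} obtained the same isomorphism for $k$ odd. Barron and Vander Werf \cite{BV} showed that for $k$ even one obtains the $\sigma$-twisted $V$-modules instead, and they left open the passage to several cycles. The corresponding Zhu algebras were matched in \cite{DXY}, and a version for one cycle composed with the parity map of one factor is given in \cite[Theorem 3.2]{LY}.

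In this paper we treat all $g\in\Aut(V)\wr S_n$. Let the cycles of $g$ have lengths $k_1,\dots,k_r$, and let $h_i$ be the automorphism by which $g^{k_i}$ acts on one factor of the $i$-th cycle. We show in Theorem \ref{main2} that the category of weak $g$-twisted $V^{\otimes n}$-modules is isomorphic to the category of weak $V^{\otimes r}$-modules twisted by
\[
\sigma^{k_1-1}h_1\otimes\cdots\otimes\sigma^{k_r-1}h_r .
\]
The $h_i$ may have infinite order and need not be semisimple, in which case the modules are logarithmic as in \cite{H3}, \cite{Bak}. The modules need not decompose into tensor products over the cycles. The main theorem of \cite{BV} is the case $r=1$, $h_1=1$, $k_1$ even. Our proof needs only the operators $L(j)$ for $j\geq-1$, and it allows complex weights if $\sigma$ is replaced by $e^{-2\pi\ii L(0)}$.

One would like to have no hypothesis on $V$ at all. Theorem \ref{main1} classifies the $g$-twisted modules for an arbitrary vertex superalgebra in terms of what we call ramified $V$-modules, a twisted form of the $\phi$-coordinated modules of Li \cite{Li3}. In this generality they cannot be traded for $V$-modules. For each $k\geq2$, Theorem \ref{counterexample} gives a finitely generated, $\N$-graded M\"obius vertex algebra whose modules and $(1\;2\;\cdots\;k)$-twisted modules form inequivalent categories.

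Next we turn to conformal blocks. That permutation orbifolds are governed by covering surfaces was observed by Bantay \cite{Ban} and developed topologically in \cite{BS}. Intertwining operators among one untwisted and two twisted modules were determined in \cite{DLXY}. The closest earlier result is due to Gui \cite{G}. For a vertex operator algebra, he identified permutation-twisted conformal blocks on the sphere with untwisted blocks on a branched covering, provided that the modules are direct sums of tensor products over the cycles. He proposed the removal of this proviso, and the extension to higher genus, as problems for future work. Theorem \ref{main3} does both, and it covers superalgebras and arbitrary monodromy in $\Aut(V)\wr S_n$. We do not address the further question in \cite{G} about sewing in higher genus.

The operator $\Delta_k(x)$ and the plan of generating a twisted module from a local system of fields \cite{Li1} are those of \cite{BDM}. We use Bakalov's logarithmic version of local systems \cite{Bak}. The effect of the substitution $x=y^k$ on locality was studied in \cite{Li2}. What replaces the $\delta$-function computations of \cite{BDM} and \cite{BV} here is a divisibility criterion, Lemma \ref{regular}. For conformal blocks we use the chiral product of \cite{BD} to show that coinvariants can be computed from the individual tensor factors. Reductions of this kind are known for Heisenberg and affine vertex algebras \cite[Chapter 9]{FB}, \cite{FS}.

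Sections \ref{definitions} and \ref{Delta} recall the notion of twisted module and the operator $\Delta_k(x)$. Section \ref{ramified} introduces ramified modules. In Section \ref{classification} we prove the two classification theorems, with consequences for graded dimensions and irreducible modules. Section \ref{Mobius} contains the counterexample, and Section \ref{blocks} treats conformal blocks.

\section{Logarithmic fields, twisted modules and some of their properties}\label{definitions}

Vector spaces are complex and $\Z_2$-graded, brackets are supercommutators, and tensor factors are permuted according to the sign rule. Morphisms are even unless we say otherwise. Modules are weak unless they are called admissible or ordinary; for those two notions see \cite[Section 2]{BV}.

\subsection{Formal calculus}

For a vector space $M$, let $M\langle x\rangle$ be the span of the series $x^\alpha(\log x)^jw(x)$ with $\alpha\in\C$, $j\in\N$ and $w(x)\in M[[x]]$. Define $M\langle x_1,x_2\rangle$ in the same way from $M[[x_1,x_2]]$. A \emph{field} on $M$ is a finite sum of terms $x^\alpha(\log x)^ja(x)$ with $a(x)\in\Hom(M,M((x)))$. Let $\tau$ be the substitution
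\[
x^\alpha\mapsto e^{2\pi\ii\alpha}x^\alpha,\qquad \log x\mapsto\log x+2\pi\ii,
\]
and write $\tau_1$ for the same substitution in $x_1$. The $\tau$-invariant part of $M\langle x\rangle$ is $M((x))$. If $y=x^{1/k}$ and $\log y=\frac1k\log x$, then $M\langle y\rangle=M\langle x\rangle$, fields in $y$ are the same as fields in $x$, and the substitution $\tau_y$ attached to $y$ is $\tau^k$.

Fields $a,b$ are \emph{local} if $(x_1-x_2)^N[a(x_1),b(x_2)]=0$ for some $N\in\N$. Then $(x_1-x_2)^Na(x_1)b(x_2)w$ lies in $M\langle x_1,x_2\rangle$ for each $w\in M$, and fields $a_{(n)}b$ are defined by
\begin{equation}\label{product}
\sum_{n\in\Z}(a_{(n)}b)(x)w\,z^{-n-1}=z^{-N}\bigl((x_1-x_2)^Na(x_1)b(x_2)w\bigr)\big|_{x_1=x+z,\;x_2=x},
\end{equation}
where powers and logarithms of $x+z$ are expanded in nonnegative powers of $z$. The fields $\tau^ma$ and $\tau^{m'}b$ are again local, and $\tau(a_{(n)}b)=(\tau a)_{(n)}(\tau b)$.

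\begin{prop}[{\cite[Lemma 3.4, Theorem 3.7]{Bak}}]\label{local-system}
The smallest space of fields that contains the identity and a given set of pairwise local homogeneous fields, and is closed under the products \eqref{product}, consists of pairwise local fields. It is a vertex superalgebra under these products.
\end{prop}

The statement in \cite{Bak} is the purely even one. The super case follows by applying it to the even fields $\lambda\otimes a$ on $\Lambda\otimes M$, where $\Lambda$ is a Grassmann algebra on infinitely many generators.

\subsection{Vertex superalgebras and quasi-conformal structures}

We use the notation $Y(u,x)=\sum u_nx^{-n-1}$ and $\vac$ of \cite{LL}. Recall the universal property of the tensor product. If $f_i:V_i\to A$ are finitely many homomorphisms of vertex superalgebras with $f_i(u)_nf_j(v)=0$ for $i\neq j$ and $n\geq0$, then they extend uniquely to a homomorphism $\bigotimes V_i\to A$.

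A vertex superalgebra $V$ is \emph{quasi-conformal} (cf.\ \cite[Chapter 6]{FB}) if it carries even operators $L(j)$, $j\geq-1$, such that $L(-1)$ is the translation operator, $[L(m),L(n)]=(m-n)L(m+n)$, and
\begin{equation}\label{quasi}
[L(m),Y(v,x)]=\sum_{j=-1}^m\binom{m+1}{j+1}x^{m-j}Y(L(j)v,x).
\end{equation}
We also require that $L(0)$ be diagonalizable, with arbitrary complex eigenvalues, and that each vector lie in a finite-dimensional subspace stable under all $L(j)$, $j\geq0$. If only $L(-1),L(0),L(1)$ are given, $V$ is called \emph{M\"obius}.

Automorphisms of a quasi-conformal $V$ are required to commute with the $L(j)$, and those of a vertex operator superalgebra to fix the conformal vector. The map $\theta=e^{2\pi\ii L(0)}$ is a central element of $\Aut V$. A vertex operator superalgebra in the sense of \cite{BV} is quasi-conformal, with $\theta=\sigma$.

\subsection{The notion of twisted module}

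A \emph{multivalued $V$-module} is a space $M$ with an even linear map $v\mapsto Y_M(v,x)$ from $V$ to pairwise local fields on $M$, such that $Y_M(\vac,x)=\mathrm{id}$ and
\begin{equation}\label{nth}
Y_M(u_nv,x)=Y_M(u,x)_{(n)}Y_M(v,x)\qquad(u,v\in V,\ n\in\Z).
\end{equation}
For an automorphism $g$ of $V$, it is a \emph{$g$-twisted $V$-module} if moreover
\begin{equation}\label{equivariance}
\tau Y_M(gv,x)=Y_M(v,x).
\end{equation}
For locally finite $g$, and so for every automorphism of a vertex operator superalgebra, this is \cite[Definition 4.1]{Bak} with $\varphi=g^{-1}$. For $g$ of finite order it is equivalent to the definition by the twisted Jacobi identity used in \cite{BV}; see \cite[Sections 2.4 and 5]{Bak}. Two multivalued module structures on the same space \emph{commute} if $[Y_1(u,x_1),Y_2(v,x_2)]=0$ for all $u,v$.

\section{Changes of coordinate and the operator $\Delta_k(x)$}\label{Delta}

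Let $V$ be quasi-conformal. Given a change of coordinate $f$ and a branch of $\log f'$, define $c_j(x)$ and $R_f(x)$ by
\begin{gather*}
f(x+t)-f(x)=f'(x)\exp\Bigl(\sum_{j>0}c_j(x)t^{j+1}\frac{\partial}{\partial t}\Bigr)t,\\
R_f(x)=f'(x)^{L(0)}\exp\Bigl(\sum_{j>0}c_j(x)L(j)\Bigr).
\end{gather*}
A different branch multiplies $R_f(x)$ by a power of $\theta$. We need the following formulas of Huang \cite{H1}; see also \cite[Chapter 6]{FB}. They are the exponentiated forms of the relations among the $L(j)$ and of \eqref{quasi}, and involve neither parity nor integrality of the weights.

\begin{prop}\label{Huang}
With compatible branches, $R_{f_2\circ f_1}(x)=R_{f_2}(f_1(x))R_{f_1}(x)$. For $u\in V$,
\begin{equation}\label{conjugation}
R_f(x)Y(u,z)R_f(x)^{-1}=Y\bigl(R_f(x+z)u,\,f(x+z)-f(x)\bigr).
\end{equation}
\end{prop}

For $f(x)=x^{1/k}$, the operator $R_f(x)$ is the operator of \cite{BDM},
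\[
\Delta_k(x)=\exp\Bigl(\sum_{j>0}a_jx^{-j/k}L(j)\Bigr)k^{-L(0)}x^{(1/k-1)L(0)},
\]
for certain constants $a_j$, and \eqref{conjugation} is \cite[Proposition 3.1]{BV}. This operator commutes with $\Aut V$, and its explicit form shows that
\begin{equation}\label{Delta-monodromy}
\tau^k\Delta_k(x)=\Delta_k(x)\theta^{1-k}.
\end{equation}

\section{Ramified modules and the operators $Y_M(\Delta_k(x)v,x^{1/k})$}\label{ramified}

Fix $k\geq1$, and set $\eta=e^{2\pi\ii/k}$, $y=x^{1/k}$ and $y_i=x_i^{1/k}$. Then $x_1-x_2=\prod_{j\in\Z/k\Z}(y_1-\eta^jy_2)$. We first determine which of these factors are needed for locality.

\begin{lem}\label{division}
Let $F\in M\langle x_1,x_2\rangle$. If $(\tau_1^mF)|_{x_1=x_2}=0$ for all $m\equiv j\pmod k$, then $F\in(y_1-\eta^jy_2)M\langle x_1,x_2\rangle$.
\end{lem}

\begin{proof}
Since $\tau_1^j(y_1-\eta^jy_2)=\eta^j(y_1-y_2)$, we may assume $j=0$. Write $F$ as a finite sum
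\[
F=\sum y_1^\alpha y_2^\beta(\log y_1)^p(\log y_2)^qF_{\alpha\beta pq}(y_1,y_2),\qquad F_{\alpha\beta pq}\in M[[y_1,y_2]],
\]
in which the $\alpha$ are pairwise incongruent modulo $\Z$, and so are the $\beta$. The hypothesis for $m=kl$ reads
\[
\sum e^{2\pi\ii l\alpha}y^{\alpha+\beta}(\log y+2\pi\ii l)^p(\log y)^qF_{\alpha\beta pq}(y,y)=0\qquad(l\in\Z).
\]
The functions $l\mapsto e^{2\pi\ii l\alpha}l^p$ on $\Z$ are linearly independent. By descending induction on $p$, we get $\sum_{\beta,q}y^\beta(\log y)^qF_{\alpha\beta pq}(y,y)=0$ for all $\alpha$ and $p$. Hence each $F_{\alpha\beta pq}(y,y)$ vanishes, and $y_1-y_2$ divides each $F_{\alpha\beta pq}$.
\end{proof}

\begin{lem}\label{regular}
Let $a,b$ be local homogeneous fields and $J\subset\Z/k\Z$. The following are equivalent.

(1) $(\tau^ma)_{(n)}b=0$ for all $n\geq0$ and all $m\in\Z$ whose class lies in $J$.

(2) $\prod_{j\notin J}(y_1-\eta^jy_2)^N[a(x_1),b(x_2)]=0$ for some $N\in\N$.
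\end{lem}

\begin{proof}
Take $N$ large. Let $P$ and $Q$ be the products of $(y_1-\eta^jy_2)^N$ over $j\in J$ and over $j\notin J$, respectively. For $w\in M$ put $F=PQ\,a(x_1)b(x_2)w$. By \eqref{product}, condition (1) says that $z^N$ divides $(\tau_1^mF)(x+z,x)$ for the stated $m$ and all $w$. At $(x_1,x_2)=(x+z,x)$, the factor $\tau_1^m(y_1-\eta^jy_2)$ becomes $z$ times a unit of $\C[y^{\pm1}][[z]]$ if $m\equiv j$, and a unit otherwise.

Assume (1). Applying Lemma \ref{division} to one linear factor at a time, we obtain $F=PG$ with $G\in M\langle x_1,x_2\rangle$. Both $G$ and $Q\,a(x_1)b(x_2)w$ are finite sums of monomials in powers and logarithms times elements of $M((y_1))((y_2))$. Multiplication by $P$ is invertible on that space, so $Q\,a(x_1)b(x_2)w=G$. By locality, the same argument in $M((y_2))((y_1))$ gives $(-1)^{|a||b|}Q\,b(x_2)a(x_1)w=G$. This proves (2).

Conversely, (2) implies $Q\,a(x_1)b(x_2)w\in M\langle x_1,x_2\rangle$. Thus $P$ divides $F$, and (1) follows.
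\end{proof}

Let $V$ be any vertex superalgebra and $h$ an automorphism. A \emph{$k$-ramified $h$-twisted $V$-module} is a multivalued $V$-module $(M,\bY)$ such that, for all $u,v\in V$ and some $N$ depending on $u$ and $v$,
\begin{gather}
\tau^k\bY(hv,x)=\bY(v,x),\label{ram1}\\
(x_1^{1/k}-x_2^{1/k})^N[\bY(u,x_1),\bY(v,x_2)]=0.\label{ram2}
\end{gather}

\begin{rem}
For $k=1$ this is an $h$-twisted module. For $h=1$, written in the variable $y$, it is a $\phi$-coordinated module \cite{Li3} for $\phi(y,z)=(y^k+z)^{1/k}$. Up to a rescaling of $z$, this $\phi$ belongs to the family studied in \cite{BLP}.
\end{rem}

\begin{prop}\label{unramify}
Let $V$ be quasi-conformal and $h\in\Aut V$. The formula
\begin{equation}\label{bar}
\bY(v,x)=Y_M(\Delta_k(x)v,x^{1/k})
\end{equation}
defines a bijection between $\theta^{1-k}h$-twisted $V$-module structures $Y_M$ on a space $M$ and $k$-ramified $h$-twisted $V$-module structures $\bY$ on $M$. The coefficients of $Y_M$ and of $\bY$ span the same subspace of $\End M$.
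\end{prop}

\begin{proof}
The vectors $\Delta_k(x)^{\pm1}v$ are finite sums of vectors times powers of $x$. So \eqref{bar} is a bijection on even linear maps from $V$ to fields, and it preserves the span of the coefficients. It preserves the vacuum axiom, since $\Delta_k(x)\vac=\vac$. It also turns locality of the fields $Y_M(v,y)$ into \eqref{ram2}, and conversely. Assume from now on that these conditions hold.

Put $z'=(x+z)^{1/k}-x^{1/k}$. This is an invertible change of the variable $z$, and $x_1=x+z$ amounts to $y_1=y+z'$. Let $u,v$ range over a finite-dimensional subspace stable under the $L(j)$, $j\geq0$, and take $N$ large. For $w\in M$, the identity \eqref{nth} for $Y_M$ says that
\begin{multline*}
E(u,v)=\bigl((y_1-y_2)^NY_M(u,y_1)Y_M(v,y_2)w\bigr)\big|_{y_1=y+z',\;y_2=y}\\
-(z')^NY_M(Y(u,z')v,y)w
\end{multline*}
vanishes. The polynomial $(x_1-x_2)/(y_1-y_2)$ specializes to the unit $z/z'$. So \eqref{nth} for $\bY$ is equivalent to the vanishing of
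\[
\bigl((y_1-y_2)^N\bY(u,x_1)\bY(v,x_2)w\bigr)\big|_{x_1=x+z,\;x_2=x}-(z')^N\bY(Y(u,z)v,x)w.
\]
By \eqref{conjugation}, this expression is $E(\Delta_k(x+z)u,\Delta_k(x)v)$. The two operators inside $E$ are invertible on our subspace, so the two identities are equivalent.

Finally, \eqref{Delta-monodromy} gives
\[
\tau^k\bY(hv,x)=(\tau_yY_M)(\theta^{1-k}h\,\Delta_k(x)v,y).
\]
Hence \eqref{ram1} is equivalent to \eqref{equivariance} for $Y_M$ and $\theta^{1-k}h$.
\end{proof}

\section{The construction and classification of $g$-twisted modules for automorphisms permuting tensor factors}\label{classification}

Let $V_1,\dots,V_r$ be vertex superalgebras with automorphisms $h_1,\dots,h_r$, let $k_1,\dots,k_r$ be positive integers, and put
\[
U=V_1^{\otimes k_1}\otimes\cdots\otimes V_r^{\otimes k_r}.
\]
For $v\in V_i$ and $1\leq j\leq k_i$, let $v^{i,j}\in U$ have $v$ in the $j$-th copy of $V_i$ and $\vac$ elsewhere. Let $g$ be the automorphism of $U$ determined by
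\begin{equation}\label{normal-form}
gv^{i,j}=v^{i,j-1}\quad(j>1),\qquad gv^{i,1}=(h_iv)^{i,k_i}.
\end{equation}
Then $g^{k_i}v^{i,1}=(h_iv)^{i,1}$.

Every automorphism of a tensor product that permutes the factors has this form. Indeed, choose one factor in each cycle, and identify the others with it by means of $g^{-1},\dots,g^{-(k_i-1)}$. In particular, \eqref{normal-form} covers all of $\Aut(V)\wr S_n$.

\begin{lem}\label{restrict}
Let $(M,Y_g)$ be a $g$-twisted $U$-module. Then $\bY_i(v,x)=Y_g(v^{i,1},x)$ is a $k_i$-ramified $h_i$-twisted $V_i$-module structure on $M$. These $r$ structures commute, and
\begin{equation}\label{generators}
Y_g(v^{i,j},x)=\tau^{j-1}\bY_i(v,x).
\end{equation}
\end{lem}

\begin{proof}
Each $\bY_i$ is a multivalued module structure. By \eqref{equivariance}, $\tau^m\bY_i(u,x)=Y_g(g^{-m}u^{i,1},x)$, which gives \eqref{ram1} and \eqref{generators}. The vectors $g^{-m}u^{i,1}$ and $v^{i',1}$ lie in different tensor factors unless $i=i'$ and $k_i\mid m$. Outside that case, \eqref{nth} gives
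\begin{equation}\label{no-pole}
\bigl(\tau^m\bY_i(u,x)\bigr)_{(n)}\bY_{i'}(v,x)=0\qquad(n\geq0).
\end{equation}
For $i=i'$, Lemma \ref{regular} with $k=k_i$ and $J$ the set of nonzero classes gives \eqref{ram2}. For $i\neq i'$, the same lemma with $k=1$ and $J=\{0\}$ shows that $\bY_i$ and $\bY_{i'}$ commute.
\end{proof}

\begin{lem}\label{extend}
Let $\bY_1,\dots,\bY_r$ be commuting structures on $M$, where $\bY_i$ is a $k_i$-ramified $h_i$-twisted $V_i$-module structure. There is a unique $g$-twisted $U$-module structure $Y_g$ on $M$ satisfying \eqref{generators}.
\end{lem}

\begin{proof}
Uniqueness holds because the $v^{i,j}$ generate $U$. The fields $\tau^m\bY_i(v,x)$, for all $m$, $i$ and $v$, are pairwise local. By Proposition \ref{local-system} they generate a vertex superalgebra $A$, and $\tau$ is an automorphism of $A$. Each $\tau^{j-1}\bY_i$ is a homomorphism $V_i\to A$.

Lemma \ref{regular}, now in the direction from (2) to (1), gives \eqref{no-pole} unless $i=i'$ and $k_i\mid m$. Take $m=j-j'$ and apply $\tau^{j'-1}$. We find that the images of $\tau^{j-1}\bY_i$ and $\tau^{j'-1}\bY_{i'}$ have vanishing $n$-th products for $n\geq0$ whenever $(i,j)\neq(i',j')$. The universal property of the tensor product yields a homomorphism $Y_g:U\to A$ satisfying \eqref{generators}. This makes $M$ a multivalued $U$-module.

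The homomorphisms $\tau\circ Y_g\circ g$ and $Y_g$ agree on $v^{i,j}$ for $j>1$ by \eqref{generators}. They agree on $v^{i,1}$ by \eqref{ram1}. Hence they are equal, which is \eqref{equivariance}.
\end{proof}

We arrive at the first of our main theorems.

\begin{thm}\label{main1}
Let $V_1,\dots,V_r$ be arbitrary vertex superalgebras. The category of $g$-twisted $U$-modules is isomorphic, by \eqref{generators}, to the category of spaces with $r$ commuting structures, the $i$-th of which is a $k_i$-ramified $h_i$-twisted $V_i$-module structure.
\end{thm}

\begin{proof}
Lemmas \ref{restrict} and \ref{extend} give mutually inverse maps on objects. A linear map that intertwines the $\bY_i$ also intertwines their images under $\tau$ and all products \eqref{product} of these. So the morphisms on the two sides are the same.
\end{proof}

Taking all $k_i=1$, we see that an $(h_1\otimes\cdots\otimes h_r)$-twisted $(V_1\otimes\cdots\otimes V_r)$-module is the same as a space with commuting $h_i$-twisted $V_i$-module structures $Y_i$. We use this description from now on.

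\begin{thm}\label{main2}
Let $V_1,\dots,V_r$ be quasi-conformal, and put $\hat h_i=\theta^{1-k_i}h_i$. There is an isomorphism $T_g$ from the category of $(\hat h_1\otimes\cdots\otimes\hat h_r)$-twisted $(V_1\otimes\cdots\otimes V_r)$-modules to the category of $g$-twisted $U$-modules. It is the identity on underlying spaces and on morphisms, and it is determined by
\begin{equation}\label{functor}
Y_g(v^{i,j},x)=\tau^{j-1}\bigl(Y_i(\Delta_{k_i}(x)v,x^{1/k_i})\bigr).
\end{equation}
In particular, $T_g$ and its inverse preserve irreducibility. For vertex operator superalgebras, $\hat h_i=\sigma^{k_i-1}h_i$.
\end{thm}

\begin{proof}
Apply Proposition \ref{unramify} to each $Y_i$. Its last assertion shows that the $Y_i$ commute if and only if the $\bY_i$ do. The morphisms are the same by \eqref{bar}. Now use Theorem \ref{main1}.
\end{proof}

In the rest of this section the $V_i$ are vertex operator superalgebras of central charges $c_i$, and the $h_i$ have finite order. Write $L^g(0)$ and $L^{(i)}(0)$ for the operators $L(0)$ of $Y_g$ and $Y_i$. Write $\dim_q$ for the trace of $q^{L(0)-c/24}$, where $c$ is the central charge of the algebra that acts.

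\begin{cor}\label{gradings}
We have
\begin{equation}\label{L0}
L^g(0)=\sum_{i=1}^r\Bigl(\frac1{k_i}L^{(i)}(0)+\frac{(k_i^2-1)c_i}{24k_i}\Bigr).
\end{equation}
If the $M_i$ are irreducible ordinary $\hat h_i$-twisted $V_i$-modules, then
\[
\dim_qT_g(M_1\otimes\cdots\otimes M_r)=\prod_{i=1}^r\dim_{q^{1/k_i}}M_i.
\]
If $k_1=\cdots=k_r$, then $T_g$ and its inverse preserve admissible modules and ordinary modules.
\end{cor}

\begin{proof}
For a conformal vector $\omega$ of central charge $c$, one has
\[
\Delta_k(x)\omega=\frac{x^{2/k-2}}{k^2}\,\omega+\frac{(k^2-1)c}{24k^2}\,x^{-2}\vac;
\]
see \cite[Section 4]{BV}. Summing the coefficients of $x^{-2}$ in \eqref{functor} gives \eqref{L0}. The claims about graded dimensions and ordinary modules follow.

Assign degree $\wt u+s$ to the coefficient of $x^s$ in the vertex operator of $u$. If $\wt u=p$, then $\Delta_k(x)u=\sum_ju(j)x^{p/k-p-j/k}$ with $\wt u(j)=p-j$. So the coefficients of $\bY_i$ of degree $\lambda$ span the same space as the coefficients of $Y_i$ of degree $k_i\lambda$. Since $\tau$ and the products \eqref{product} respect degrees, compatible gradings correspond under division by $k$ when all $k_i$ equal $k$. This proves the claim about admissible modules.
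\end{proof}

\begin{rem}
The last assertion needs equal cycle lengths. Let two rank one Heisenberg algebras act on the tensor product of two Fock spaces and $\C^2$, with zero modes $1+\epsilon$ and $1-\epsilon$, where $\epsilon\neq0=\epsilon^2$. This module is ordinary, but $L^g(0)$ has nilpotent part $(1/k_1-1/k_2)\epsilon$.
\end{rem}

\begin{cor}\label{irreducibles}
Suppose that for each $i$, all admissible $\hat h_i$-twisted $V_i$-modules are completely reducible. Then every admissible $g$-twisted $U$-module is a direct sum of irreducible summands of modules $T_g(M_1\otimes\cdots\otimes M_r)$, with each $M_i$ irreducible. If exactly $t$ of the $M_i$ have an odd automorphism, this module is a direct sum of $2^{\lfloor t/2\rfloor}$ irreducible modules, which are isomorphic up to reversal of parity.
\end{cor}

\begin{proof}
Let $T_g(M)$ be admissible. By the preceding proof, $M$ is admissible, hence completely reducible, for each $Y_i$ separately. Let $M_1$ be irreducible for $Y_1$, and consider the space $\Hom_{V_1}(M_1,M)$ of homomorphisms of both parities. It embeds in $M$ by evaluation at a nonzero homogeneous vector, so it is completely reducible for each of $Y_2,\dots,Y_r$. Moreover $M$ is a quotient of the direct sum of the modules $M_1\otimes\Hom_{V_1}(M_1,M)$. By induction on $r$, it is a quotient of a direct sum of modules $M_1\otimes\cdots\otimes M_r$.

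Each $M_i$ has countable dimension. By Schur's lemma, its endomorphism superalgebra is $\C$ or the Clifford algebra $\mathrm{Cl}_1$. By the density theorem, the submodules of $M_1\otimes\cdots\otimes M_r$ correspond to the graded right ideals of $\mathrm{Cl}_1^{\otimes t}=\mathrm{Cl}_t$. This simple superalgebra is a direct sum of $2^{\lfloor t/2\rfloor}$ minimal graded right ideals, which are isomorphic up to parity.
\end{proof}

\section{M\"obius vertex algebras for which twisted and untwisted modules are not equivalent}\label{Mobius}

We now show that $L(-1)$, $L(0)$ and $L(1)$ do not suffice for Theorem \ref{main2}. Fix $k\geq2$, and put $\alpha=1/k$ and $\beta=2-1/k$. Let $V=\C[u_1,u_2,v]$, purely even and graded by degree, with the derivation
\[
Du_i=-u_i^2,\qquad Dv=-(\alpha u_1+\beta u_2)v.
\]
Then $Y(a,x)b=(e^{xD}a)b$ makes $V$ a vertex algebra.

Let $L(-1)=D$, let $L(0)$ be the degree operator, and let $L(1)=-\partial/\partial u_1-\partial/\partial u_2$. Since $\alpha+\beta=2$, a check on the generators gives $[L(1),D]=2L(0)$. Hence $e^{-xD}L(1)e^{xD}=L(1)+2xL(0)+x^2D$, which gives \eqref{quasi} for $m=1$. The case $m=0$ is similar. So $V$ is a finitely generated, $\N$-graded M\"obius vertex algebra. Its weight spaces are finite-dimensional, its weight zero space is $\C\vac$, and $\theta=\sigma=1$.

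\begin{thm}\label{counterexample}
For this $V$, the category of $(1\;2\;\cdots\;k)$-twisted $V^{\otimes k}$-modules is not equivalent to the category of $V$-modules.
\end{thm}

\begin{proof}
For $l\in\{1,k\}$, let $\mathcal C_l$ be the category of $l$-ramified $V$-modules with $h=1$. By Theorem \ref{main1}, we must show that $\mathcal C_1$ and $\mathcal C_k$ are inequivalent.

Let $(M,\bY)$ be an object of $\mathcal C_l$. By \eqref{ram1}, its fields lie in $\Hom(M,M((x^{1/l})))$. For $a,b\in V$, the products $(\tau^m\bY(a,x))_{(n)}\bY(b,x)$ vanish for all $n\geq0$ and all $m$. For $l\mid m$ this holds because $a_nb=0$, and for the other $m$ it follows from \eqref{ram2} and Lemma \ref{regular}. By the same lemma, all the fields commute. Then \eqref{nth} says that $\bY$ is multiplicative and takes $D$ to $d/dx$. So an object of $\mathcal C_l$ is a space with three Laurent fields in $x^{1/l}$, all of whose coefficients commute, satisfying
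\begin{equation}\label{ODE}
u_1'=-u_1^2,\qquad u_2'=-u_2^2,\qquad v'=-(\alpha u_1+\beta u_2)v.
\end{equation}

The coefficients generate a commutative algebra of countable dimension. Hence an irreducible object $L$ is one-dimensional, and is given by a solution of \eqref{ODE} in $\C((x^{1/l}))$. Its self-extensions are the lifts of this solution to the dual numbers. Thus $\Ext^1(L,L)$ is the space of solutions of the linearized system in $\C((x^{1/l}))$. Its dimension over $\End L=\C$ is preserved by any equivalence of categories.

Take $l=1$ and $(u_1,u_2,v)=(x^{-1},0,0)$. The linearized system is
\[
\xi_1'=-2\xi_1/x,\qquad\xi_2'=0,\qquad\xi_3'=-\alpha\xi_3/x.
\]
As $\alpha\notin\Z$, its solutions in $\C((x))$ form a space of dimension $2$.

Now take $l=k$ and any solution. Either $u_i=0$ or $(1/u_i)'=1$, so $u_i=p_i'/p_i$ for a nonzero polynomial $p_i$ of degree at most one. The series $p_1^{-\alpha}p_2^{-\beta}$ lies in $\C((x^{1/k}))$, and $v=\lambda p_1^{-\alpha}p_2^{-\beta}$ for some $\lambda\in\C$. Choose polynomials $q_i$ of degree at most one, with $q_i$ not proportional to $p_i$. Replacing $p_i$ by $p_i+\epsilon q_i$ gives a first order deformation with $\xi_i=(q_i/p_i)'\neq0$ and $\xi_{3-i}=0$. Replacing $\lambda$ by $\lambda+\epsilon$ gives a nonzero one with $\xi_1=\xi_2=0$.

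So $\dim\Ext^1(L,L)\geq3$ for every irreducible $L$ in $\mathcal C_k$, whereas the value $2$ occurs in $\mathcal C_1$.
\end{proof}

\begin{rem}
A Lie subalgebra of $\bigoplus_{j\geq-1}\C L(j)$ containing $L(-1)$ and $L(0)$ is their span, or $\mathfrak{sl}_2$, or the whole algebra. So the symmetry assumed in Theorem \ref{main2} cannot be reduced to any proper subalgebra of this kind.
\end{rem}

\section{The correspondence between twisted conformal blocks and conformal blocks on a branched covering}\label{blocks}

In this section $V$ and $U$ are quasi-conformal. We assume that for each real $d$, the sum $U_{\leq d}$ of the weight spaces whose weight has real part at most $d$ is finite-dimensional, and likewise for $V$. Every vertex operator superalgebra has this property.

Let $X$ be a compact Riemann surface, not necessarily connected, and let $S\subset X$ be a finite set meeting every component. Then $X^\circ=X\setminus S$ is a smooth affine curve. We write $\Omega$ for the bundle of one-forms.

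\subsection{Twisted conformal blocks}

A \emph{$U$-bundle} on $X^\circ$ is a bundle $\cU$ with fibre $U$ and a maximal atlas of \emph{frames}. A frame is a pair $(x,\varphi)$ consisting of a local coordinate and a trivialization on the same open set. Any two frames $(x,\varphi)$ and $(f(x),\tilde\varphi)$ must be related locally by
\begin{equation}\label{transition}
\tilde\varphi=\gamma R_f(x)\varphi,\qquad\gamma\in\Aut U\text{ constant}.
\end{equation}
The spaces $U_{\leq d}$ define holomorphic vector bundles $\cU_{\leq d}$, and by a section of $\cU$ we mean a section of one of these.

If $\theta=1$, taking all $\gamma=1$ gives the standard bundle of \cite{FB}. If $\theta=\sigma$, a spin structure on $X^\circ$ gives such a bundle. Either one can be twisted by an arbitrary $\Aut U$-local system.

A \emph{marking} of $\cU$ consists, for each $p\in S$, of a coordinate $x=x_p$ centered at $p$ and a frame with this coordinate on the universal cover of a punctured disc around $p$. A section $s$ near $p$ is then a holomorphic function $s_p$ of $\log x$ satisfying
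\[
\tau s_p=g_ps_p,
\]
where $g_p\in\Aut U$ is the \emph{monodromy} at $p$. We call $s$ \emph{meromorphic} if the entries of each $s_p$ are finite sums of convergent power series times monomials $x^\alpha(\log x)^j$. Let $\Gamma(\cU)$ and $\Gamma(\cU\otimes\Omega)$ be the spaces of meromorphic sections that are holomorphic on $X^\circ$.

Choose $B\in\End U_{\leq d}$ with $e^{2\pi\ii B}=g_p$. The condition at $p$ says that the single-valued function $x^{-B}s_p$ is meromorphic. So $\cU_{\leq d}$ extends to $X$. By GAGA, it is an algebraic vector bundle on $X^\circ$ whose algebraic sections are the meromorphic ones. The same applies to the subbundles, quotients and tensor products used below, and a bundle map that preserves meromorphic sections near $S$ is algebraic. Since $X^\circ$ is affine, a surjective algebraic bundle map is surjective on $\Gamma$.

Let $M$ be any $\bigl(\bigotimes_pg_p\bigr)$-twisted $U^{\otimes S}$-module, with commuting structures $Y_p$. For a meromorphic section $s$ and $w\in M$, the series $Y_p(s_p(x),x)w$ is $\tau$-invariant by \eqref{equivariance}, so it lies in $M((x))$. A section $s\in\Gamma(\cU\otimes\Omega)$, written $s_p(x)dx$ near $p$, therefore acts by
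\[
s\cdot w=\sum_{p\in S}\Res_xY_p(s_p(x),x)w.
\]
The space of \emph{coinvariants} is
\[
H(X,\cU,M)=M/\Gamma(\cU\otimes\Omega)\cdot M,
\]
and its dual is the space of \emph{conformal blocks}.

\begin{rem}
By the strong residue theorem, a functional $\psi$ is a conformal block exactly when, for each $w$, the series $\psi(Y_p(\,\cdot\,,x_p)w)$ are the expansions of a single section of the dual bundle. This is the form of the definition used in \cite{FS} and \cite{G}. Untwisted blocks for modules that are not tensor products are studied in \cite{GZ}.
\end{rem}

\subsection{The bundle attached to a covering}

Let $\pi:C\to X$ be a covering of degree $n$ of compact Riemann surfaces, branched only over $S$, and put $C^\circ=\pi^{-1}(X^\circ)$. Let $\cV$ be a $V$-bundle on $C^\circ$, and set $U=V^{\otimes n}$.

Define a $U$-bundle $\cU$ on $X^\circ$ whose fibre at a point is the tensor product of the fibres of $\cV$ over that point. To obtain a frame with coordinate $x$, number the sheets and take a frame of $\cV$ with coordinate $x\circ\pi$ on each. These frames satisfy \eqref{transition} with $\gamma\in\Aut(V)\wr S_n$.

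Conversely, if $V\neq\C\vac$, every $U$-bundle with an atlas of this kind arises in this way. The permutations define an unbranched covering of $X^\circ$, which extends to $\pi$, and the entries in $\Aut V$ define $\cV$.

Let $F_mU$ be the span of the pure tensors with at most $m$ factors different from $\vac$. It is stable under $\Aut(V)\wr S_n$ and the $R_f(x)$, so it defines a subbundle $F_m\cU$. Placing a vector in its own tensor factor defines a surjection
\[
\iota:\pi_*\cV\to F_1\cU.
\]

Fix coordinates $x_p$. Mark $\cV$ at each $q\in\pi^{-1}(p)$ using a coordinate $y_q$ with $y_q^{k_q}=x_p\circ\pi$. Let $\hat h_q$ be the monodromy at $q$, and put $h_q=\theta^{k_q-1}\hat h_q$. Number the sheets near $p$ by pairs $(q,j)$ with $1\leq j\leq k_q$, so that
\[
\log y_q=\frac{\log x+2\pi\ii(j-1)}{k_q}
\]
on sheet $(q,j)$. On that sheet, compose the given frame with $(\tau^{j-1}\Delta_{k_q}(x))^{-1}$ to obtain a frame with coordinate $x$. This defines a marking of $\cU$.

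\begin{lem}\label{one-factor}
The monodromy $g_p$ of $\cU$ is the automorphism \eqref{normal-form} formed from the $k_q$ and $h_q$, $q\in\pi^{-1}(p)$. The map $\iota$ sends $\Gamma(\cV\otimes\Omega)$ onto $\Gamma(F_1\cU\otimes\Omega)$. If $M$ is a $\bigl(\bigotimes_q\hat h_q\bigr)$-twisted $V^{\otimes\pi^{-1}(S)}$-module, and $g=\bigotimes_pg_p$, then $\iota(s)$ acts on $T_g(M)$ as $s$ acts on $M$.
\end{lem}

\begin{proof}
Let $s$ be a section of $\cV\otimes\Omega$ near $\pi^{-1}(p)$, written $s_q(y_q)dy_q$ near $q$. With $y_q=x^{1/k_q}$, put
\[
\bar s_q(x)=\Delta_{k_q}(x)^{-1}s_q(y_q)\frac{dy_q}{dx}.
\]
By construction,
\[
\iota(s)_p=\sum_q\sum_{j=1}^{k_q}(\tau^{j-1}\bar s_q)^{q,j}.
\]
By \eqref{Delta-monodromy}, $\tau^{k_q}\bar s_q=h_q\bar s_q$. So $\tau$ acts on $\iota(s)_p$ as the automorphism \eqref{normal-form} does. The values of such sections generate $U$, which proves the first claim.

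The section $s_q$ is meromorphic exactly when all the $\tau^{j-1}\bar s_q$ are. Thus $\iota$ is a surjective algebraic bundle map, and the second claim follows.

By \eqref{functor}, the field attached to $\iota(s)$ at $p$ is
\[
\sum_q\sum_{j=1}^{k_q}\tau^{j-1}\Bigl(Y_q(s_q(y_q),y_q)\frac{dy_q}{dx}\Bigr).
\]
For $y=x^{1/k}$ and $m\in\Z$, the residue in $x$ of $\sum_{j=1}^k\tau^{j-1}(y^m\,dy/dx)$ is $\delta_{m,-1}$. This gives the last claim.
\end{proof}

\subsection{Comparison of coinvariants}

It remains to show that sections involving several tensor factors impose no further relations.

\begin{lem}\label{generation}
For every $\bigl(\bigotimes_pg_p\bigr)$-twisted $U^{\otimes S}$-module $M$,
\[
\Gamma(\cU\otimes\Omega)\cdot M=\Gamma(F_1\cU\otimes\Omega)\cdot M.
\]
\end{lem}

\begin{proof}
Put $K_m=\Gamma(F_m\cU\otimes\Omega)\cdot M$. Since $F_n\cU=\cU$, it suffices to prove $K_{m+1}\subset K_m$ for $m\geq1$.

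For $u\in F_1U$ and $v\in F_mU$, we have $u_jv\in F_mU$ for $j\geq0$, and $u_{-1}v\in F_{m+1}U$. Modulo $F_mU$, the product $u_{-1}v$ inserts $u$ in a position where $v$ has the vacuum. It therefore defines a surjective algebraic bundle map
\[
F_1\cU\otimes F_m\cU\to F_{m+1}\cU/F_m\cU.
\]
The images of the finite rank pieces exhaust the target, and $X^\circ$ is affine. So $\Gamma((F_{m+1}\cU/F_m\cU)\otimes\Omega)$ is spanned by sections $(a_{-1}b)\nu$, where $a\in\Gamma(F_1\cU)$ and $b\in\Gamma(F_m\cU)$ have homogeneous parity and $\nu$ is an algebraic one-form on $X^\circ$. It is enough to lift each of these to some $e\in\Gamma(F_{m+1}\cU\otimes\Omega)$ with $e\cdot M\subset K_m$.

As $X^\circ\times X^\circ$ is affine, there is an algebraic section $\kappa$ of $\Omega\boxtimes\Omega$ with at most a simple pole along the diagonal and residue $\nu$ there. In a frame with coordinate $x$, write $\kappa=\kappa(x_1,x_2)dx_1dx_2$ and set
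\begin{equation}\label{chiral}
e=\Res_z\kappa(x+z,x)\,Y(a(x+z),z)\,b(x)\;dx.
\end{equation}
By \eqref{conjugation} and the invariance of residues under $z\mapsto f(x+z)-f(x)$, this does not depend on the frame. Expanding in $z$ expresses $e$ as $(a_{-1}b)\nu$ plus a finite sum of $j$-th products, $j\geq0$, of derivatives of $a$ with $b$. The coefficients are derivatives of $(x_1-x_2)\kappa(x_1,x_2)$ restricted to the diagonal. Hence $e$ is meromorphic and lifts $(a_{-1}b)\nu$.

Fix $w\in M$. Let $A_p(x)=Y_p(a_p(x),x)$ and $B_p(x)=Y_p(b_p(x),x)$; these lie in $\Hom(M,M((x)))$. For $p,p'\in S$, let $\kappa^+_{pp'}$ and $\kappa^-_{pp'}$ be the expansions of $\kappa$ at $(p,p')$ in $\C((x_1))((x_2))$ and $\C((x_2))((x_1))$, respectively. Put
\begin{align*}
I^+&=\sum_{p,p'}\Res_{x_1}\Res_{x_2}\kappa^+_{pp'}A_p(x_1)B_{p'}(x_2)w,\\
I^-&=(-1)^{|a||b|}\sum_{p,p'}\Res_{x_1}\Res_{x_2}\kappa^-_{pp'}B_{p'}(x_2)A_p(x_1)w.
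\end{align*}

We claim that $e\cdot w=I^+-I^-$. For $p\neq p'$ the two expansions agree and the two fields supercommute, so these terms cancel. For $p=p'$ and $N$ large, locality shows that
\[
G=(x_1-x_2)^{N+1}\kappa(x_1,x_2)A_p(x_1)B_p(x_2)w
\]
lies in $M[[x_1,x_2]][x_1^{-1},x_2^{-1}]$. The two terms are the residues of $G$ times the two expansions of $(x_1-x_2)^{-N-1}$. Their difference is
\[
\Res_x\Res_zz^{-N-1}G(x+z,x).
\]
By \eqref{product}, \eqref{nth} and \eqref{chiral}, this equals $\Res_xY_p(e_p(x),x)w$. The claim follows.

Now expand $\kappa$ in its second variable at $p'$:
\[
\kappa=\sum_{j\geq j_0}\nu_{p',j}\,x_2^j\,dx_2.
\]
The polar divisor of $\kappa$ on $X\times X$ is supported on the diagonal, $S\times X$ and $X\times S$. So each $\nu_{p',j}$ is a one-form that is holomorphic on $X^\circ$ and meromorphic on $X$. Its expansion at $p$ is the coefficient of $x_2^j$ in $\kappa^+_{pp'}$. Therefore
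\[
I^+=\sum_{p'}\sum_{j\geq j_0}(a\,\nu_{p',j})\cdot\bigl(\Res_{x_2}x_2^jB_{p'}(x_2)w\bigr).
\]
The sum is finite because $B_{p'}(x_2)w\in M((x_2))$. Thus $I^+\in K_1\subset K_m$. Expanding in the first variable shows in the same way that $I^-\in K_m$. Hence $e\cdot w\in K_m$.
\end{proof}

\begin{thm}\label{main3}
Let $\pi:C\to X$, $\cV$, $\cU$ and $g=\bigotimes_pg_p$ be as above, with $X$ of any genus. Every $g$-twisted $U^{\otimes S}$-module is $T_g(M)$ for a unique $\bigl(\bigotimes_q\hat h_q\bigr)$-twisted $V^{\otimes\pi^{-1}(S)}$-module $M$, and
\[
H(X,\cU,T_g(M))=H(C,\cV,M)
\]
as quotients of $M$. Thus a linear functional on $M$ is a twisted conformal block for $V^{\otimes n}$ on $X$ if and only if it is a conformal block for $V$ on $C$.
\end{thm}

\begin{proof}
The first assertion is Theorem \ref{main2}. By Lemmas \ref{generation} and \ref{one-factor},
\[
\Gamma(\cU\otimes\Omega)\cdot T_g(M)=\Gamma(F_1\cU\otimes\Omega)\cdot T_g(M)=\Gamma(\cV\otimes\Omega)\cdot M.\qedhere
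\]
\end{proof}

We close with the resulting dimension formula, which extends the genus zero computation of \cite{G}.

\begin{cor}
Let $V$ be a simple, self-dual, rational, $C_2$-cofinite vertex operator algebra of CFT type. Let $W_\mu$ be its irreducible modules, with $W_0=V$, and let $(s_{\lambda\mu})$ be its modular $S$-matrix. Let $\cV$ be the standard bundle with the markings given by the $y_q$, so that $\cU$ is the standard bundle twisted by the monodromy of $\pi$. If $C$ has components $C_l$ of genera $\gamma_l$, then
\[
\dim H\Bigl(X,\cU,T_g\Bigl(\bigotimes_qW_{\lambda_q}\Bigr)\Bigr)=\prod_l\sum_\mu s_{0\mu}^{\,2-2\gamma_l}\prod_{q\in C_l\cap\pi^{-1}(S)}\frac{s_{\lambda_q\mu}}{s_{0\mu}}.
\]
\end{cor}

\begin{proof}
By Theorem \ref{main3}, the space is the tensor product of the untwisted coinvariants on the $C_l$. Their dimensions are given by the Verlinde formula, by the factorization theorem of \cite{DGT} and Huang's theorem \cite{H2}.
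\end{proof}

\end{document}
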